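# Exact dynamics of a qubit coupled to a broadened harmonic mode at arbitrary coupling, detuning and bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-boson model with a peaked spectral density, without the non-interacting blip approximation. For any nonzero tunneling and coupling, any bias and any positive temperature, we prove that the population difference has an expansion in damped oscillations and relaxes exponentially to its thermal value. The central step is a proof of ergodicity that needs no small parameter. The frequencies and decay rates follow from finite pole equations, which reproduce the dynamics with an error that vanishes uniformly in time. For a symmetric qubit and a large Q-factor we obtain an explicit continued fraction with a controlled error. The known two-frequency solution corresponds to its lowest approximant.

## 1. Introduction

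A qubit monitored by a damped resonator is described by a spin-boson model [1] whose spectral density has a peak at the resonator frequency $\Omega$ [2]. Perturbation theory in this spectral density fails near resonance once the qubit-resonator coupling $g$ is comparable to the width $\Gamma$ of the peak [3].

Nesi, Grifoni and Paladino [4] obtained the population difference $P(t)$ at finite detuning as a sum of two damped oscillations. They assumed zero bias, used the non-interacting blip approximation (NIBA), expanded to first order in $\Gamma$, and dropped the Matsubara terms and the higher harmonics of the kernel. Later analytical work included a bias or stronger coupling. It relies on Born-type approximations [5,6] or again on the NIBA [7].

Rigorous results on the long-time dynamics also require a small parameter. Return to equilibrium is known for weak coupling [8,9], and for arbitrary coupling if the tunneling is small [10]. Spectral properties at arbitrary coupling are studied in [11]. The Markov approximation is controlled for all times at weak coupling [12], whereas the nonperturbative error bounds of [13] grow with time. The hierarchical equations of motion [14] are exact, and Vadimov [15] recently proved spectral convergence of their truncations for finitely many bath exponents. His stability theorem assumes that the exact hierarchy is stable and gapped.

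Here we remove the small parameters. We show that the model has no undamped mode, and deduce that the exact hierarchy, with all its Matsubara terms, is stable and gapped. This gives an exact counterpart of the pole expansion of [4], together with finite approximations that converge uniformly in time. To our knowledge, these statements were not previously available at arbitrary coupling and tunneling. We then evaluate $P(t)$ explicitly at large Q-factor and any temperature, with a bound on the error.

Section 2 defines the model and Sec. 3 sets up the pole equation. The general results are derived in Sec. 4 and the weak-damping formula in Sec. 5. Three technical arguments are given in the appendices.

## 2. The model

With $\hbar=k_B=1$, the Hamiltonian is

$$H=-\tfrac12(\Delta\sigma_x+\varepsilon\sigma_z)+\tfrac12\sigma_z\xi+H_B. \tag{1}$$

The force $\xi$ is linear in the modes of the harmonic bath $H_B$ and has the spectral density

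$$G(\omega)=\frac{2\alpha\omega\Omega^4}{(\Omega^2-\omega^2)^2+\Gamma^2\omega^2},\qquad \alpha=\frac{4g^2\Gamma}{\pi\Omega^3}. \tag{2}$$

We assume only that

$$\Delta\neq0,\qquad \varepsilon\in\mathbb R,\qquad g>0,\qquad 0<\Gamma<2\Omega,\qquad 0<\beta<\infty, \tag{3}$$

and put $\bar\Omega=(\Omega^2-\Gamma^2/4)^{1/2}$.

The force correlation function is $L(t)=\int_{\mathbb R}d\omega\,S(\omega)e^{-i\omega t}$, where $S=G/(1-e^{-\beta\omega})$. For $t\ge0$ the residue theorem gives

$$\operatorname{Re}L(t)=\sum_jc_j'e^{-\gamma_jt},\qquad \operatorname{Im}L(t)=\sum_jc_j''e^{-\gamma_jt},\qquad j=+,-,1,2,\dots \tag{4}$$

The resonant and Matsubara terms are

$$\gamma_\pm=\frac\Gamma2\pm i\bar\Omega,\qquad c'_\pm=\frac{2g^2\Omega}{\bar\Omega}\coth\frac{\beta(\bar\Omega\mp i\Gamma/2)}2,\qquad c''_\pm=\mp\frac{2ig^2\Omega}{\bar\Omega},$$

$$\gamma_n=\frac{2\pi n}\beta,\qquad c_n'=-\frac{4\pi\alpha\Omega^4}{\beta}\,\frac{\gamma_n}{(\Omega^2+\gamma_n^2)^2-\Gamma^2\gamma_n^2},\qquad c_n''=0 .$$

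The $\gamma_j$ are distinct, no $c_j'$ vanishes, and the coefficients are absolutely summable.

We study $P(t)=\langle\sigma_z\rangle_t$ for a qubit starting in $\sigma_z=+1$, with either of the two customary bath preparations. In the *unshifted* one, the bath starts in its own thermal state $\rho_B$. In the *shifted* one, the qubit has been held in $\sigma_z=+1$ since the distant past.

Below, $C$ and $c$ denote positive constants that do not depend on time.

## 3. Hierarchical representation and pole equation

We use the hierarchy of Tanimura and Kubo [14] in Fock-space form. To each exponent we assign a boson $a_j$, acting on a Fock space $\mathcal F$ with vacuum $|0\rangle$ and number operator $N$. Define

$$D=\sum_j\gamma_ja_j^\dagger a_j,\qquad \mathcal A=\sum_j\Big(s_ja_j+\frac{c_j'}{s_j}a_j^\dagger\Big),\qquad \mathcal B=\sum_j\frac{c_j''}{s_j}a_j^\dagger .$$

The $s_j>0$ are any numbers for which $s_j$, $c_j'/s_j$ and $c_j''/s_j$ are square summable, for example $s_j=|c_j'|^{1/2}$.

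The Bloch components of the qubit become vectors $x=(x_0,x_x,x_y,x_z)\in\mathbb C^4\otimes\mathcal F$. They evolve with the generator

$$\mathcal L=-D+V,\qquad V=\begin{pmatrix}0&0&0&\mathcal B\\0&0&\varepsilon-\mathcal A&0\\0&\mathcal A-\varepsilon&0&\Delta\\\mathcal B&0&-\Delta&0\end{pmatrix}. \tag{5}$$

The operator $D$ is normal and has compact resolvent. Its eigenvalues $\mu$ obey $|\arg\mu|\le\arccos(\Gamma/2\Omega)$, and $\operatorname{Re}D\ge cN$. Both $V$ and $V^*$ are bounded relative to $(N+1)^{1/2}$.

Fix $\theta$ with $\arccos(\Gamma/2\Omega)<\theta<\pi/2$. For $|\arg(-\lambda)|\ge\theta$ one has $|\lambda+\mu|\ge c(|\lambda|+|\mu|)$, so $\|V(\lambda+D)^{-1}\|=O(|\lambda|^{-1/2})$. For large $r$, the Neumann series therefore converges outside
$$\mathcal S=\{|\arg(-\lambda)|<\theta\}\cup\{|\lambda|<r\}.$$
There the resolvent $R(\lambda)=(\lambda-\mathcal L)^{-1}$ is compact and satisfies

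$$\|R\|\le C|\lambda|^{-1},\qquad\|VR\|\le C|\lambda|^{-1/2},\qquad\|DR\|\le C. \tag{6}$$

The same bounds hold for the adjoint problem.

Thus $\mathcal L$ generates an analytic semigroup. Its spectrum consists of eigenvalues $\lambda_k$ of finite multiplicity, with finitely many in each half-plane $\operatorname{Re}\lambda>-\Lambda$. (For finitely many exponents, discreteness was shown in [15].) If no eigenvalue has real part $-\Lambda$, shifting the Laplace inversion contour gives

$$e^{t\mathcal L}=\sum_{\operatorname{Re}\lambda_k>-\Lambda}e^{t\mathcal L}\Pi_k+O(e^{-\Lambda t}) \tag{7}$$

in norm. Here $\Pi_k$ is the Riesz projection, and $e^{t\mathcal L}\Pi_k$ is $e^{\lambda_kt}$ times a polynomial in $t$.

To connect $\mathcal L$ with (1), let $\mathcal U(t)$ be the evolution of the total state, and let $B_i$ be arbitrary linear maps on qubit matrices. Then

$$\operatorname{tr}_B\big[B_n\mathcal U(t_n)\cdots B_1\mathcal U(t_1)\,\rho\otimes\rho_B\big]=\langle0|B_ne^{t_n\mathcal L}\cdots B_1e^{t_1\mathcal L}|0\rangle\,\rho . \tag{8}$$

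To verify this, write $q^\times=\frac12[\sigma_z,\cdot\,]$ and $q^\circ=\frac12\{\sigma_z,\cdot\,\}$. The bath part of $V$ is $-iq^\times\mathcal A+q^\circ\mathcal B$. Expand both sides of (8) in the bath coupling and apply Wick's theorem. By (4), a contraction between times $t>s$ equals

$$-q^\times(t)\,\big[\operatorname{Re}L(t-s)\,q^\times(s)+i\operatorname{Im}L(t-s)\,q^\circ(s)\big]$$

on either side. For total time $t$, the term of order $2k$ is at most $C^{k+1}t^{2k}(2k-1)!!/(2k)!$. Both series therefore converge, and they agree.

In particular,

$$P(t)=\langle z,e^{t\mathcal L}v\rangle,\qquad z=(0,0,0,|0\rangle),\qquad v=(\psi,0,0,\psi). \tag{9}$$

For the unshifted preparation, $\psi=|0\rangle$. For the shifted one, $\psi$ is the long-time limit of $\dot\psi=(\mathcal B-D)\psi$, namely $\psi=\exp\big(\sum_jc_j''a_j^\dagger/s_j\gamma_j\big)|0\rangle$.

The Laplace transform $P(\lambda)=\langle z,R(\lambda)v\rangle$ is thus meromorphic in the whole plane. The exact pole equation is the eigenvalue problem for $\mathcal L$. Nothing so far excludes eigenvalues with $\operatorname{Re}\lambda_k\ge0$, and this is the question we address next.

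## 4. The exact population difference

### 4.1 Absence of undamped modes

The idea is that a conserved quantity commutes with the incoming and the outgoing radiation. The difference between the two records the motion of $\sigma_z$, and this forces the conserved quantity to be trivial. Scattering operators have long been used to study return to equilibrium [16], and the relation between the two fields is a form of the input-output relation [17].

In this subsection $G$ may be any continuous, strictly positive function on $(0,\infty)$ with $\int_0^\infty G\coth(\beta\omega/2)\,d\omega<\infty$, extended as an odd function.

We represent the thermal bath on the Fock space over $L^2(\mathbb R,S\,d\omega)$, with vacuum $\Phi$ [18]. In this representation $H_B$ is the second quantization of $\omega$. For $h(-\omega)=\overline{h(\omega)}$, let
$$\xi(h)=b(h)+b^\dagger(h),\qquad W(h)=e^{i\xi(h)},\qquad h_t=e^{i\omega t}h .$$
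Then $\xi=\xi(1)$, the free evolution maps $W(h)$ to $W(h_t)$, and $[\xi(h),\xi(k)]=\int G\,\bar hk\,d\omega$.

The $W(h)$ generate a von Neumann algebra $\mathcal R$ with trivial center, for which $\Phi$ is cyclic and separating [18]. The observables form the algebra $\mathcal M=M_2(\mathbb C)\otimes\mathcal R$, with dynamics $X(t)=e^{iHt}Xe^{-iHt}$. Appendix A establishes the following facts.

**(i)** There is a faithful normal invariant state $\varphi$ on $\mathcal M$ that satisfies the Kubo-Martin-Schwinger (KMS) condition at inverse temperature $\beta$. It is the thermal state of the coupled system.

**(ii)** For $A\in\mathcal M$, one has $[A,W(h_t)]\to0$ strongly as $t\to\pm\infty$.

**(iii)** The unitary operator $Y(t)=e^{-iHt}W(h_t)e^{iHt}$ obeys

$$\dot Y(t)=-\tfrac i2\chi(t)\,\sigma_z(-t)\,Y(t),\qquad \chi(t)=i\int d\omega\,G(\omega)h(\omega)e^{i\omega t}. \tag{10}$$

Take $h$ such that $Gh$ is smooth and compactly supported away from $\omega=0$. Since $G>0$, these $h$ are dense. They produce every real $\chi$ whose Fourier transform lies in $C_c^\infty(\mathbb R\setminus\{0\})$. Because $\chi$ is integrable, the limits $Y(\pm\infty)$ exist in norm.

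Let $A\in\mathcal M$ be conserved, and put $\|X\|_\varphi^2=\varphi(X^*X)$. The invariance of $A$ and $\varphi$, together with (ii), gives

$$\|[A,Y(t)]\|_\varphi=\|[A,W(h_t)]\|_\varphi\longrightarrow0\qquad(t\to\pm\infty).$$

Since $\varphi$ is faithful, $A$ commutes with $Y(\pm\infty)$. It therefore commutes with

$$Y(\infty)Y(-\infty)^*=\mathcal T\exp\Big[-\frac i2\int dt\,\chi(t)\sigma_z(-t)\Big].$$

Replace $h$ by $sh$ and differentiate at $s=0$. With $K=[A,\sigma_z]$, this yields

$$\int dt\,\chi(t)\,K(-t)=0 .$$

Each matrix element of $K(t)$ is thus a bounded continuous function whose Fourier transform is supported at the origin. Such a function is constant, so $K$ is conserved.

Now $\dot\sigma_z=-\Delta\sigma_y$. Differentiating $[A,\sigma_z(t)]=K$ and using $\Delta\ne0$, we find

$$[A,\sigma_y]=0\quad\text{for every conserved }A\in\mathcal M. \tag{11}$$

Since $K$ is itself conserved, (11) shows that it commutes with $\sigma_y$. But $K$ also anticommutes with $\sigma_y$, because $A$ commutes with $\sigma_y$ and $\sigma_z$ anticommutes with it. Hence $K=0$.

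So $A$ commutes with all qubit operators, and $A\in\mathcal R$. It also commutes with every $\sigma_z(t)$, and hence with the propagator of (10). As it commutes with $Y(\infty)$, it commutes with $Y(0)=W(h)$. It therefore lies in the center of $\mathcal R$ and is a multiple of the identity.

Oscillating modes are excluded by an argument that goes back to Jadczyk [19]. If $A(t)=e^{i\nu t}A$, then $A^*A$ and $AA^*$ are conserved, so both equal $\|A\|^2$. The KMS condition gives $\varphi(AA^*)=e^{-\beta\nu}\varphi(A^*A)$. Hence $\nu=0$ or $A=0$.

Finally, every weak-* limit point of $T^{-1}\int_0^Te^{-i\nu t}X(t)\,dt$ satisfies $A(t)=e^{i\nu t}A$. It vanishes for $\nu\neq0$ and equals $\varphi(X)$ for $\nu=0$. We have proved the following.

**Theorem 1.** *Let $G$ be as in this subsection, $\Delta\neq0$, $\varepsilon\in\mathbb R$ and $0<\beta<\infty$. For every normal functional $\ell$, every $X\in\mathcal M$ and every real $\nu$,*

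$$\lim_{T\to\infty}\frac1T\int_0^Tdt\,e^{-i\nu t}\,\ell(X(t))=\delta_{\nu,0}\,\ell(1)\,\varphi(X). \tag{12}$$

This is the ergodic property that was obtained in [10] for sufficiently small $\Delta$, under different assumptions on $G$.

### 4.2 Location of the poles

We return to the spectral density (2). Consider all vectors

$$v'=B_ne^{t_n\mathcal L}\cdots B_1e^{t_1\mathcal L}(\rho\otimes|0\rangle), \tag{13}$$

and all vectors $u'$ built in the same way from $\mathcal L^*$. Each family spans a dense subspace (Appendix B).

Every $B_i$ is a sum of maps $\rho\mapsto E\rho F$ with qubit matrices $E$ and $F$. Reading (8) in the Heisenberg picture therefore gives

$$\langle u',e^{t\mathcal L}v'\rangle=\ell(X(t)).$$

Here $\ell$ is a normal functional determined by $v'$, and $X\in\mathcal M$ is determined by $u'$. Moreover $\ell(1)=\langle e,v'\rangle$, where $e=(|0\rangle,0,0,0)$ represents the trace.

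Compare this with (7). The right-hand side is bounded in $t$. Hence no eigenvalue with $\operatorname{Re}\lambda_k>0$ contributes, and eigenvalues on the imaginary axis contribute no positive power of $t$. By (12), nonzero imaginary eigenvalues do not contribute either, and the constant term is $\varphi(X)\langle e,v'\rangle$.

Since the two families span dense subspaces, these are statements about the projections $\Pi_k$ themselves. The only eigenvalue with $\operatorname{Re}\lambda\ge0$ is zero. Its projection has rank one, $\Pi_0=|x_{\rm eq}\rangle\langle e|$, with $\langle z,x_{\rm eq}\rangle=\varphi(\sigma_z)$.

### 4.3 Series expression for $P(t)$

Only finitely many eigenvalues have real part above any given value, so the nonzero ones stay away from the imaginary axis. Equations (7) and (9) now give the main result.

**Theorem 2.** *Assume (3). Then zero is an algebraically simple eigenvalue of $\mathcal L$, and there is $\gamma>0$ such that all other eigenvalues have $\operatorname{Re}\lambda_k<-\gamma$. For both preparations, and for every $\Lambda>0$ different from all $-\operatorname{Re}\lambda_k$,*

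$$P(t)=\varphi(\sigma_z)+\sum_{-\Lambda<\operatorname{Re}\lambda_k<0}p_k(t)\,e^{\lambda_kt}+O(e^{-\Lambda t}),\qquad t\ge0. \tag{14}$$

*The sum is finite, and $p_k(t)e^{\lambda_kt}$ is the residue of $e^{\lambda t}P(\lambda)$ at $\lambda_k$. In particular, $|P(t)-\varphi(\sigma_z)|\le Ce^{-\gamma t}$.*

Each $p_k$ is a polynomial, and is constant at a simple pole. The exact dynamics thus has no persistent oscillation, no algebraic tail and no lasting memory of the initial qubit state. By (8), an expansion of the same form holds for the full reduced density matrix, and for the multi-time correlation functions in each time interval.

### 4.4 Finite pole equations

Let $\mathcal P$ project onto the finitely many occupation states with $\operatorname{Re}\mu\le M$, and let $\mathcal L_M=-D+\mathcal PV\mathcal P$. On the range of $\mathcal P$, this is a finite matrix with entries given by (4) and (5). The function $P_M(t)=\langle z,e^{t\mathcal L_M}\mathcal Pv\rangle$ is a finite sum over the roots of

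$$\det\big[(\lambda-\mathcal L_M)|_{\operatorname{Ran}\mathcal P}\big]=0. \tag{15}$$

The operator $V(1+D)^{-1}$ is compact, and $\|V(1-\mathcal P)(1+D)^{-1}\|=O(M^{-1/2})$. Hence

$$\|(V-\mathcal PV\mathcal P)(1+D)^{-1}\|\to0\qquad(M\to\infty). \tag{16}$$

Write $\lambda-\mathcal L_M=[1+(V-\mathcal PV\mathcal P)R(\lambda)](\lambda-\mathcal L)$. By (6) and (16), the bracket tends to $1$ uniformly outside $\mathcal S$, and uniformly on compact subsets of the resolvent set of $\mathcal L$. The resolvents $R_M$ and the Riesz projections therefore converge in norm.

Since $\mathcal L_M^*e=0$, the eigenvalue near zero is exactly zero. For large $M$, all other eigenvalues of both operators lie in $\mathcal S\cap\{\operatorname{Re}\lambda<-\gamma\}$. Let $\mathcal C$ be the boundary of this set. The resolvent identity gives

$$\langle z,(R-R_M)\mathcal Pv\rangle=\langle(1-\mathcal P)R^*z,\;VR_M\mathcal Pv\rangle. \tag{17}$$

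From $R^*z=\bar\lambda^{-1}(z+R^*\mathcal L^*z)$ and $D^*z=0$, we obtain

$$\|(1-\mathcal P)R^*z\|\le M^{-1}\|D^*R^*z\|\le \frac{C}{M|\lambda|}.$$

Thus (17) is bounded by $CM^{-1}|\lambda|^{-3/2}$, both on $\mathcal C$ and on a small circle around zero. The integral over the circle gives the difference of the stationary values. The integral over $\mathcal C$, where $|e^{\lambda t}|\le1$, gives the difference of the transients. Both are $O(1/M)$, uniformly in $t$.

The omitted part of the initial vector obeys $\|(1-\mathcal P)v\|\le\|Dv\|/M$, and $e^{t\mathcal L}$ is bounded by Theorem 2. This proves:

**Theorem 3.** *Assume (3). In bounded regions of the complex plane, the roots of (15) converge to the eigenvalues of $\mathcal L$, with multiplicities and without spurious limits. For all sufficiently large $M$, every nonzero root has real part below $-\gamma$, and*

$$\sup_{t\ge0}|P(t)-P_M(t)|\le C/M, \tag{18}$$

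*with $C$ independent of $M$.*

## 5. Weak-damping limit for a symmetric qubit

We now take $\varepsilon=0$ and $\Delta>0$. We fix $\bar\Omega$, $\beta$ and the ratio $\Gamma/g$, and let $g$ be small. The ratio is arbitrary, so the strong-coupling regime $g>\Gamma$ is included. Put

$$\delta=\Delta-\bar\Omega,\qquad m=\tanh\frac{\beta\bar\Omega}2,\qquad g_T=g\sqrt{2/m},\qquad\zeta=(1-m^2)^{1/4}.$$

### 5.1 The resonant generator

Choose $s_\pm=\zeta g_T$ and $s_n=gn^{-3/2}$, and use the variables $w_\pm=x_z\pm ix_y$ and $y=x_x-mx_0$. Let $n_\pm=a_\pm^\dagger a_\pm$. Let $Q_S$ equal $\mp1$ on $w_\pm$ and $0$ on $x_0$ and $y$. Then (5) splits as

$$\mathcal L=\mathcal L_0+\mathcal X_++\mathcal X_-+\mathcal E,\qquad \mathcal L_0=F-D_{\rm Mats}-\tfrac\Gamma2(n_++n_-)+\mathcal J. \tag{19}$$

Here $F=-i\bar\Omega(n_+-n_-)-i\Delta Q_S$, and $D_{\rm Mats}$ is the Matsubara part of $D$.

The operator $\mathcal J$ collects the couplings to $a_\pm$ and $a_\pm^\dagger$ that are of order $g$ and conserve $Q=n_+-n_-+Q_S$. It acts as

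$$\begin{aligned}
\dot w_-&=-ig_T\big[(\zeta a_++\zeta^{-1}a_-^\dagger)\,y+m\zeta a_+x_0\big],\\
\dot w_+&=+ig_T\big[(\zeta a_-+\zeta^{-1}a_+^\dagger)\,y+m\zeta a_-x_0\big],\\
\dot y&=\tfrac i2g_T\big[(\zeta a_++\zeta^3a_-^\dagger)\,w_+-(\zeta a_-+\zeta^3a_+^\dagger)\,w_-\big],\\
\dot x_0&=\tfrac i2g_T\,m\zeta^{-1}\big(a_-^\dagger w_+-a_+^\dagger w_-\big).
\end{aligned}\tag{20}$$

The counter-rotating terms $\mathcal X_\pm$ are also of order $g$. They change both $n_+-n_-$ and $Q_S$ by $\pm1$. The remainder $\mathcal E$ is linear in the ladder operators. It consists of terms of order $g^2$ and a term proportional to $g\sum_nn^{-3/2}a_n$.

Inspection of (20) shows that $F$ and $\mathcal J$ are skew-symmetric in the equivalent norm

$$\|w_+\|^2+\|w_-\|^2+2\zeta^{-2}\|y\|^2+2\zeta^2\|x_0\|^2 .$$

An eigenvector of $\mathcal L_0$ with $\operatorname{Re}\lambda\geq0$ must therefore lie in the Fock vacuum and be annihilated by $\mathcal J$. The last line of (20) then gives $w_\pm=0$, and the first gives $y=0$. Hence every mode with $Q\ne0$ is damped.

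### 5.2 Continued fraction for the envelope

Equations (20) are the hierarchy of the thermally damped Jaynes-Cummings model, which is known to be tractable by continued fractions [20]. For $P(t)$ a scalar continued fraction is enough.

The equations conserve $Q$. They are also invariant under complex conjugation combined with $+\leftrightarrow-$. For the unshifted $v$ this implies

$$\langle z,e^{t\mathcal L_0}v\rangle=\operatorname{Re}\big[e^{-i\bar\Omega t}u(t)\big],$$

where $e^{-i\bar\Omega t}u(t)$ is the vacuum amplitude of $w_-$.

In the sector $Q=1$, remove the factor $\zeta^{-n_+-n_-}e^{-i\bar\Omega t}$ from each amplitude and take Laplace transforms. Let $b_k$ be the amplitude of $w_-$ on $|k,k\rangle$ and $d_k$ that of $w_+$ on $|k+1,k-1\rangle$. Let $X_k$ and $Y_k$ be those of $x_x$ and $y$ on $|k+1,k\rangle$. Set $d_0=Y_{-1}=0$ and

$$l_k=\lambda+k\Gamma,\qquad f_k=\sqrt{k+1}\,b_k-\sqrt k\,d_k,\qquad h_k=\sqrt k\,b_k-\sqrt{k+1}\,d_k .$$

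The equations of motion become

$$\begin{aligned}
(l_k+i\delta)\,b_k&=\delta_{k,0}-ig_T\big(\sqrt{k+1}\,X_k+\sqrt k\,Y_{k-1}\big),\\
(l_k-i\delta)\,d_k&=ig_T\big(\sqrt k\,X_k+\sqrt{k+1}\,Y_{k-1}\big),\\
l_{k+1/2}\,X_k&=-\tfrac i2g_T\,(h_{k+1}+f_k),\\
l_{k+1/2}\,Y_k&=-\tfrac i2g_T\,\big[h_{k+1}+(1-m^2)f_k\big].
\end{aligned}$$

Define $\Sigma_k$ and $\rho_k$ by $ig_TX_k=\Sigma_kf_k$ and $h_k=-ig_T\rho_kY_{k-1}$. The last two equations give

$$\Sigma_k=\frac{g^2m}{l_{k+1/2}}+\frac{g^2(1-m^2)}{m\,l_{k+1/2}+g^2\rho_{k+1}}. \tag{21}$$

For $k\ge1$, the first two express $f_k$ and $h_k$ through $X_k$ and $Y_{k-1}$. Eliminating $X_k$ and $f_k$ gives

$$\rho_k=\frac{(2k+1)l_k+i\delta+\Sigma_k}{l_k^2+\delta^2+\big[(2k+1)l_k-i\delta\big]\Sigma_k}. \tag{22}$$

The first equation at $k=0$ gives

$$u(\lambda)=\frac1{\lambda+i\delta+\Sigma_0(\lambda)}. \tag{23}$$

Setting $\rho_{k+1}=0$ amounts to the truncation $n_++n_-\le2k+1$. Estimate (16) applies to this truncation as well. The continued fraction therefore converges for all $\lambda$ outside the discrete spectrum of the sector, and in particular for $\operatorname{Re}\lambda\ge0$.

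### 5.3 Analytical expression for $P(t)$

Appendix C bounds the effect of $\mathcal X_\pm$ and $\mathcal E$, with the following result.

**Theorem 4.** *Let $\varepsilon=0$, fix $\bar\Omega$, $\beta$ and $\Gamma/g$, and let $u(t)$ be the inverse Laplace transform of (21)–(23). For both preparations and all sufficiently small $g$:*

*(a) For each $\tau>0$ there is $C$, independent of $g$ and of $\Delta>0$, such that*
$$\big|P(t)-\operatorname{Re}[e^{-i\bar\Omega t}u(t)]\big|\le Cg\qquad\text{for }0\le t\le\tau/g .$$

*(b) If $\delta/g$ is also fixed, there are $C,c>0$, independent of $g$, such that*
$$\big|P(t)-\operatorname{Re}[e^{-i\bar\Omega t}u(t)]\big|\le Cg\,e^{-cgt}\qquad\text{for all }t\ge0. \tag{24}$$

The lowest approximant, $\rho_1=0$, has two poles:

$$u_2(\lambda)=\Big[\lambda+i\delta+\frac{g^2\coth(\beta\bar\Omega/2)}{\lambda+\Gamma/2}\Big]^{-1}.$$

At $\Gamma=0$ its poles solve $\lambda(\lambda+i\delta)+g^2\coth(\beta\bar\Omega/2)=0$. To leading order in $g$ and $\delta$, this is the undamped pole equation from which Ref. [4] obtains its two frequencies.

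As $\beta\to\infty$ the second term in (21) vanishes, and $u$ reduces to $u_2$. This is consistent with the success of the two-frequency description at low temperature.

At positive temperature the two functions differ. Inserting $\rho_1=3/\lambda+O(\lambda^{-2})$ into (21) gives $u-u_2=3g^4(m^{-2}-1)\lambda^{-5}+O(\lambda^{-6})$, that is,

$$u(t)-u_2(t)=\frac{(gt)^4}{8\sinh^2(\beta\bar\Omega/2)}+O\big((gt)^5\big). \tag{25}$$

At fixed $gt$, $\Gamma/g$ and $\delta/g$, this difference does not decrease as $g\to0$. Nor can it be removed by adjusting the two frequencies, rates and weights. Two proper rational functions of degree at most two that agree through order $\lambda^{-4}$ are identical, so $u$ is not such a function. In the joint limit of small coupling and large Q-factor, two damped oscillations therefore do not give the exact envelope at any positive temperature.

## 6. Conclusions

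For a qubit coupled to an underdamped mode at positive temperature, the exact population difference has the pole expansion (14), and all its transient terms decay. This holds for every nonzero coupling and tunneling, and for any detuning and bias. The finite pole equations (15) reproduce the dynamics uniformly in time. For a symmetric qubit at large Q-factor, the continued fraction (21)–(23) extends the two-frequency solution of [4] to all temperatures, with the error bounds of Theorem 4.

Three limitations remain. We give no explicit lower bound on the rate $\gamma$, and we do not claim that the constants are uniform as $\beta\to\infty$. Equation (14) holds for every $\Lambda$, but we do not claim that the sum over all poles converges. Finally, the explicit formula of Sec. 5 requires zero bias and $g,\Gamma\ll\Omega$; outside that regime one has to use (15).

## Appendix A. Properties of the thermal representation

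**(i)** We use the following theorem of Dereziński, Jakšić and Pillet [21]. Consider a $W^*$-dynamical system with a faithful $\beta$-KMS state, represented by a vector $\Psi$, with standard Liouvillean $L_0$ and modular conjugation $J$. Let $I$ be self-adjoint and affiliated with the algebra. Suppose that $L_0+I$ and $L_0+I-JIJ$ are essentially self-adjoint on the intersections of the domains of their terms, and that $\|e^{-\beta I/2}\Psi\|<\infty$. Then the dynamics generated by $L_0+I$ has a faithful normal $\beta$-KMS state.

We apply this to the uncoupled qubit and bath, with $I=\sigma_z\xi/2$. The Gaussian average gives $\|e^{-\beta I/2}\Psi\|^2=e^{\beta^2L(0)/8}<\infty$.

For essential self-adjointness, note that $L_0$ conserves the boson number. The operators $I$ and $JIJ$ connect only the sectors $n$ and $n+1$, with norm $O(\sqrt{n+1})$. A deficiency vector with components $\psi_n$ would therefore satisfy

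$$\sum_{k\le n}\|\psi_k\|^2\le C\sqrt{n+1}\,\|\psi_n\|\,\|\psi_{n+1}\|.$$

Divide by $\sqrt{n+1}$ and sum over $n$. The right-hand side converges, while the left-hand side diverges unless $\psi=0$.

**(ii)** It suffices to take $A\in\mathcal R$. The vector $\Phi$ is cyclic for the commutant $\mathcal R'$. Given $\eta>0$, choose $B\in\mathcal R'$ with $\|(W(h)-B)\Phi\|<\eta$. By Kaplansky's density theorem, there is a finite combination $A'$ of Weyl operators with
$$\|A'\|\le\|A\|,\qquad (1+\|B\|)\,\|(A-A')\Phi\|<\eta .$$

The free evolute $B_t$ lies in $\mathcal R'$ and satisfies $\|(W(h_t)-B_t)\Phi\|<\eta$. Hence, for all $t$,

$$\|[A-A',W(h_t)]\Phi\|\le(2\|A\|+1)\,\eta .$$

The Weyl relations and the Riemann-Lebesgue lemma give $\|[A',W(h_t)]\|\to0$. Thus $[A,W(h_t)]\Phi\to0$. These commutators are uniformly bounded and $\mathcal R'\Phi$ is dense, so they tend to zero strongly.

**(iii)** Let $H_0$ be (1) at $\Delta=0$. Up to a $\sigma_z$-dependent phase, $e^{-iH_Bt}e^{iH_0t}$ equals $W\big(\frac12\sigma_z\int_0^te^{-i\omega s}ds\big)$. The Weyl relations then give

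$$e^{-iH_0t}W(h_t)e^{iH_0t}=W(h)\exp\Big[-\frac i2\sigma_z\int_0^t\chi(s)\,ds\Big].$$

This proves (10) for $\Delta=0$. For $\Delta\neq0$, conjugate by the strongly differentiable unitary $e^{-iHt}e^{iH_0t}$. Its derivative contributes only a term containing $[\sigma_x,W(h_t)]$, which is zero.

## Appendix B. Density of the vectors (13)

The closed span of the vectors (13) is invariant under all $4\times4$ matrices. It therefore equals $\mathbb C^4\otimes\mathcal F'$, with $|0\rangle\in\mathcal F'$.

It is also invariant under $e^{t\mathcal L}$. Hence it is invariant under $R(\lambda)$ for large $\lambda>0$, and under $\mathcal L$ on its domain. Reading off the entries of (5), we see that $D$, $\mathcal A$ and $\mathcal B$ map $\mathcal F'\cap\operatorname{dom}D$ into $\mathcal F'$.

For large $\lambda$ one has $(\lambda+D)^{-1}=R\sum_{k\ge0}(-VR)^k$, so the resolvent of $D$ preserves $\mathcal F'$. By analytic continuation, so does each spectral projection $E_\mu$ of $D$.

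Suppose that an occupation state $|\mathbf n\rangle$ with eigenvalue $\mu$ lies in $\mathcal F'$. The $\gamma_j$ are distinct and have positive real parts, so

$$E_{\mu+\gamma_j}\,\mathcal A\,|\mathbf n\rangle=\frac{c_j'}{s_j}\,a_j^\dagger|\mathbf n\rangle .$$

Since $c_j'\ne0$, induction shows that $\mathcal F'$ contains every occupation state. For $\mathcal L^*$ the argument is the same, because the creation part of $\mathcal A^*$ is $\sum_js_ja_j^\dagger$ with $s_j>0$.

## Appendix C. Error of the weak-damping formula

Write $U(t)=e^{t\mathcal L}$, $U_0(t)=e^{t\mathcal L_0}$, $Z=(N+1)^{1/2}$ and $\mathcal X=\mathcal X_++\mathcal X_-$. First let $gt\le2\tau$. The constants in this part depend on $\tau$, but not on $g$ or $\Delta$.

The diagonal part of (19) generates a contraction semigroup $U_d$. Since $\operatorname{Re}D\ge cgN$, it obeys $\|ZU_d(t)\|\le C(gt)^{-1/2}$. Every other term in (19) has norm $O(g)$ after multiplication by $Z^{-1}$ on either side. The singularity $t^{-1/2}$ is integrable, so iterating Duhamel's formula gives

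$$\|U(t)\|,\ \|U_0(t)\|\le C,\qquad \|U(t)Z\|,\ \|ZU_0(t)\|\le C(gt)^{-1/2}. \tag{C1}$$

We remove the counter-rotating terms by an integration by parts, as in rigorous treatments of the rotating-wave approximation [22]. The operator
$$\mathcal Y=\frac{i(\mathcal X_+-\mathcal X_-)}{\bar\Omega+\Delta}$$
satisfies $[F,\mathcal Y]=\mathcal X$. Differentiate $U(t-s)\mathcal YU_0(s)$ with respect to $s$ on occupation states, and insert the result in Duhamel's formula. This gives

$$U(t)-U_0(t)=U(t)\mathcal Y-\mathcal YU_0(t)+\int_0^tds\,U(t-s)\,(\mathcal E-\mathcal K)\,U_0(s), \tag{C2}$$

where $\mathcal K=[\mathcal L_0-F,\mathcal Y]+(\mathcal X+\mathcal E)\mathcal Y$.

The operator $\mathcal Y$ commutes with $D_{\rm Mats}$, and $[n_++n_-,\mathcal Y]$ is linear in the ladder operators. Hence $\mathcal K$ is at most quadratic in them, and $\|Z^{-1}\mathcal KZ^{-1}\|\le Cg^2$. By (C1), it contributes at most

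$$Cg\int_0^t[s(t-s)]^{-1/2}\,ds=\pi Cg .$$

The terms of order $g^2$ in $\mathcal E$ contribute at most $Cg^2\int_0^t(gs)^{-1/2}ds=O(g)$. For the remaining term, note that $U_0(s)$ contains $e^{-sD_{\rm Mats}}$ as a tensor factor. Therefore

$$\Big\|g\sum_nn^{-3/2}a_n\,U_0(s)\Big\|\le Cg\,s^{-1/2}e^{-\gamma_1s/2},$$

which also integrates to $O(g)$.

Between vacuum vectors, the two boundary terms in (C2) are $O(g)$. The shifted and unshifted vectors $v$ differ by $O(g)$ in norm. This proves part (a).

For $\tau\le gt\le2\tau$, (C1) bounds the boundary terms in operator norm, so

$$\|U(t)-U_0(t)\|\le Cg. \tag{C3}$$

For part (b), use the parity $(-1)^{N+Q_S}$. It commutes with $\mathcal L$ and $\mathcal L_0$, and $z$ is odd, so we may restrict both evolutions to the odd sector.

At fixed $\delta/g$ we have $\mathcal L_0=-i\bar\Omega Q-D_{\rm Mats}+g\,\mathcal G$. The three terms commute, and $\mathcal G$ does not depend on $g$. Expansion (7) applies to $\mathcal G$. By Sec. 5.1, its semigroup is bounded, and decays exponentially for odd $Q$. An odd state either has odd $Q$ or contains a Matsubara quantum. Hence $\|U_0(t)\|\le Ce^{-cgt}$ on the odd sector.

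Choose $\tau$ so that $\|U_0(\tau/g)\|\le\frac14$ on this sector. By (C3), $\|U(\tau/g)\|\le\frac12$ for small $g$. Any $t\ge\tau/g$ can be written as $t=k\tau/g+t'$, with an integer $k\geq0$ and $\tau\le gt'<2\tau$. A telescoping sum then gives

$$\|U(t)\|\le C\,2^{-k},\qquad\|U(t)-U_0(t)\|\le Cg\,(k+1)\,2^{-k}.$$

Together with part (a), these bounds prove (24) for both preparations.
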